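\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ub}{\overline{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Instability of saddle-shaped solutions]{An elementary proof of the
instability of saddle-shaped solutions in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f$ be an odd bistable nonlinearity, concave between $0$ and the positive
well. Cabr\'e and Terra proved that a bounded solution of $-\Delta u=f(u)$ in
$\R^4$ which vanishes on the Simons cone is unstable outside every compact set,
and so has infinite Morse index. Their proof rests on Modica's gradient bound
and on an asymptotic analysis of the second variation.

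We prove the same theorem using only calculus. The second derivative test
replaces Modica's bound, and one explicit function replaces the asymptotic
analysis. A separate short argument gives the same statement in $\R^6$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the bistable diffusion equation
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^{2m},
\end{equation}
whose model is the Allen--Cahn equation, $f(u)=u-u^3$. For
$x=(x^1,x^2)\in\R^m\times\R^m$ we write
\[
s=|x^1|,\qquad t=|x^2|,\qquad y=\frac{s+t}{\sqrt2},\qquad z=\frac{s-t}{\sqrt2},
\]
and we consider bounded solutions that vanish on the Simons cone
$\mathcal C=\{s=t\}$. The main examples are the \emph{saddle-shaped solutions},
which are functions of $(s,t)$, are odd under the exchange of $s$ and $t$, and
are positive in $\mathcal O=\{s>t\}$. They arose in work on a conjecture of
De Giorgi, as candidates for nonplanar minimizers in high dimensions
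\cite{JM,CT1}. Cabr\'e and Terra \cite{CT1} showed that in dimension $4$ they
have infinite Morse index. Our purpose is to give a simpler proof of that theorem.

Solutions are understood to be of class $C^2$, which is automatic for bounded
weak solutions when $f\in C^1$. For a bounded continuous function $v$ and a
compactly supported Lipschitz function $\xi$, set
\[
Q_v(\xi)=\int_{\R^{2m}}\left\{|\nabla\xi|^2-f'(v)\xi^2\right\}dx .
\]

\begin{definition}
A bounded solution $u$ of \eqref{eq} is \emph{unstable outside} a compact set
$K$ if $Q_u(\xi)<0$ for some $\xi\in C_c^\infty(\R^{2m}\setminus K)$. When
$K=\emptyset$ we just call it \emph{unstable}. It has \emph{infinite Morse
index} if $Q_u$ is negative definite on subspaces of $C^1_c(\R^{2m})$ of
arbitrarily large dimension.
\end{definition}

Our hypotheses are those of \cite{CT1}. Let $f\in C^1(\R)$, $M>0$, and
$G(\tau)=\int_\tau^M f$. We ask that
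\begin{gather}
f\text{ is odd};\label{H1}\\
G\ge 0=G(\pm M)\text{ in }\R,\quad\text{and}\quad G>0\text{ in }(-M,M);\label{H2}\\
f\text{ is concave in }(0,M).\label{H3}
\end{gather}

Here is the main result of \cite{CT1}, stated there as Theorem~1.4. It assumes
nothing about the symmetry or the sign of $u$.

\begin{theorem}[Cabr\'e--Terra]\label{main}
Assume \eqref{H1}, \eqref{H2}, and \eqref{H3}. Let $u$ be a bounded solution of
$-\Delta u=f(u)$ in $\R^4$ with $u=0$ on $\mathcal C$, for instance a
saddle-shaped solution. Then $u$ is unstable outside every compact set and has
infinite Morse index.
\end{theorem}

In the plane, the saddle-shaped solution was constructed by Dang, Fife, and
Peletier \cite{DFP} and shown to be unstable by Schatzman \cite{Sc}. Existence
in all even dimensions is proved in \cite{CT1}, instability in dimension $6$ in
\cite{CT2}, and uniqueness, together with stability for $2m\ge14$, in \cite{C}.
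For the Allen--Cahn equation, Liu, Wang, and Wei \cite{LWW} obtained stability
in dimensions $8$, $10$, and $12$, and a recent preprint of Lee and Sarnataro
\cite{LS} establishes minimality for $2m\ge8$. Another preprint, by Long and Zou
\cite{LZ}, classifies the bounded solutions of finite Morse index in dimensions
$4$ to $7$. It covers the case $f(u)=u-u^3$ of Theorem~\ref{main}, by far
heavier methods.

As in \cite{CT1}, we compare $u$ with the one-dimensional profile. Since
$G\in C^2$ and $G=G'=0$ at $\pm M$, the integral $\int_0^\tau(2G)^{-1/2}$
diverges as $\tau\to\pm M$. It therefore has an odd increasing inverse
$u_0:\R\to(-M,M)$, which satisfies
\begin{equation}\label{u0}
\dot u_0=\sqrt{2G(u_0)},\qquad \ddot u_0=-f(u_0).
\end{equation}
The following estimate is contained in Proposition~1.5 of \cite{CT1}.

\begin{proposition}\label{prop}
Assume \eqref{H1} and \eqref{H2}. Every bounded solution of \eqref{eq} with
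$u=0$ on $\mathcal C$ satisfies $|u|\le u_0(|z|)<M$ in $\R^{2m}$.
\end{proposition}

The plan of combining this estimate with test functions $\phi(y)\dot u_0(z)$,
and of integrating by parts in $z$, belongs to Cabr\'e and Terra. We simplify
both halves of it.

In \cite{CT1} the estimate is deduced from Modica's inequality
$|\nabla u|^2\le2G(u)$ and its Liouville corollary \cite{M}, in the form valid
for $f\in C^1$ \cite{CGS}, and from a computation of the distance to
$\mathcal C$. We need no gradient bound. We use instead that $|z|$ is
superharmonic on each side of the cone, a fact noted but not used in
\cite{CT1}. The obstacle to a direct comparison is that $u$ might exceed $M$,
where $f$ has no sign. A change of unknown that is regular at $\pm M$ removes
this obstacle, and then it is enough to look at a maximum point.

The second half of the proof in \cite{CT1} uses the nondegeneracy of the wells,
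the exponential decay of $\dot u_0$, a scaling limit, and finally either the
sharp Hardy constant or a three-parameter family of cut-offs. We avoid all of
these by taking for $\phi$ one arch of $y^{-1/2}\sin(\frac12\log y)$. Such
oscillating solutions of an Euler equation are a classical tool, familiar from
Simons' work on minimal cones \cite{Si}.

As a complement, which plays no part in the proof of Theorem~\ref{main}, we
treat the next dimension.

\begin{theorem}\label{six}
Theorem~\ref{main} remains true with $\R^6$ in place of $\R^4$.
\end{theorem}

For solutions that are positive in $\mathcal O$ this is the main result of
\cite{CT2}. Our argument does not need the monotonicity properties or the
asymptotic behavior established there.

Section~2 proves Proposition~\ref{prop}, and section~3 completes the proof of
Theorem~\ref{main}. Section~4 deals with dimension $6$.

\section{Pointwise estimate by the second derivative test}

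We compose $u$ with the inverse of a perturbed profile. Andrews and Xiong
\cite{AX} use a device of this kind in their two-point proof of gradient bounds
of Modica type; here one point suffices. The corners of $|z|$ are handled as in
\cite[section~2]{C}.

Away from $\mathcal C\cup\{st=0\}$ we have $\Delta s=(m-1)/s$ and
$\Delta t=(m-1)/t$, so that
\begin{equation}\label{dist}
\bigl|\nabla|z|\bigr|=1,\qquad \Delta|z|=-(m-1)\frac{|z|}{st}\le0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix $\varepsilon>0$ and set
\[
h(\tau)=\sqrt{2G(\tau)+2\varepsilon e^{-\tau}},\qquad
v(x)=\int_0^{u(x)}\frac{d\tau}{h(\tau)} .
\]
Since $h>0$ in all of $\R$, the function $v$ is bounded and $C^2$. It vanishes
on $\mathcal C$. Taking the divergence of $\nabla u=h(u)\nabla v$ and using
$hh'=-f-\varepsilon e^{-\tau}$, we get
\begin{equation}\label{eqv}
h(u)\Delta v=f(u)\left(|\nabla v|^2-1\right)+\varepsilon e^{-u}|\nabla v|^2 .
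\end{equation}

We claim that $v\le|z|$. If not, then for all small $\delta>0$ the function
\[
v-|z|-\delta|x|^2
\]
attains a positive maximum at some point $x_\delta$. Positivity gives
$x_\delta\notin\mathcal C$ and $\delta|x_\delta|^2\le\sup v$. Near a point with
$s>t=0$ the function is the sum of $|x^2|/\sqrt2$ and a $C^1$ function, so it
has no maximum at that point. The same applies when $t>s=0$. Hence \eqref{dist}
holds at $x_\delta$, and the first and second derivative tests yield
\[
\bigl||\nabla v(x_\delta)|-1\bigr|\le2\delta|x_\delta|\le2\sqrt{\delta\sup v},
\qquad \Delta v(x_\delta)\le4m\delta .
\]
Insert these in \eqref{eqv} and let $\delta\to0$. As $u$ is bounded, we obtain
$0\ge\varepsilon e^{-\sup u}$. This contradiction proves the claim.

Now let $\varepsilon\downarrow0$. Where $u(x)>0$, monotone convergence gives
$\int_0^{u(x)}(2G)^{-1/2}\le|z|$. By the definition of $u_0$, this means that
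$u(x)<M$ and $u(x)\le u_0(|z|)$. Finally, apply the same argument to the
solution $-u$.
\end{proof}

\section{Instability in dimension $2m=4$}

We have $f(0)=f(M)=0$, so concavity gives $f\ge0$ in $[0,M]$. Also, $f'$ is even
and is nonincreasing in $[0,M]$. Therefore
\begin{equation}\label{comp}
|u|\le|v|\le M\quad\Longrightarrow\quad Q_u\le Q_v .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\psi=\dot u_0$. By \eqref{u0}, $\psi$ is even, decreases to $0$ on
$(0,\infty)$, and solves $\ddot\psi=-f'(u_0)\psi$. By monotone convergence, as
$y\to\infty$,
\begin{equation}\label{J}
J(y):=\int_{-y}^y\left\{\psi^2(z)-\psi^2(y)\right\}dz\ \longrightarrow\
I:=\int_\R\psi^2\,dz,
\end{equation}
and $I=\int_{-M}^M\sqrt{2G}$ is finite and positive. Since
$\dot\psi^2-f'(u_0)\psi^2=\frac12(\psi^2)''$, two integrations by parts give
\begin{equation}\label{parts}
\int_{-y}^y(y^2-z^2)\bigl\{\dot\psi^2-f'(u_0)\psi^2\bigr\}dz
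=\int_{-y}^y z\,(\psi^2)'\,dz=-J(y).
\end{equation}

For an integer $k\ge1$, let
\[
\phi(y)=y^{-1/2}\sin\left(\tfrac12\log y\right)
\quad\text{for }\ e^{2\pi k}\le y\le e^{2\pi(k+1)},
\]
and $\phi=0$ elsewhere. On this interval $(y^2\dot\phi)'=-\phi/2$, and $\phi$
vanishes at both ends. Thus
\begin{equation}\label{euler}
\int_0^\infty y^2\dot\phi^2\,dy=\frac12\int_0^\infty\phi^2\,dy .
\end{equation}

The function $\xi_k=\phi(y)\psi(z)$ is Lipschitz in $\R^4$. Since
$y\le|x|\le\sqrt2\,y$, its support is compact and lies in
$\{|x|\ge e^{2\pi k}\}$. For functions of $(y,z)$ the volume element is
$4\pi^2st\,ds\,dt=2\pi^2(y^2-z^2)\,dy\,dz$, with $|z|<y$. By
Proposition~\ref{prop} we may use \eqref{comp} with $v=u_0(z)$. Together with
\eqref{parts} and \eqref{euler}, this gives
\begin{align*}
\frac{Q_u(\xi_k)}{2\pi^2}
&\le\int_0^\infty\!\!\int_{-y}^y(y^2-z^2)
\Bigl\{\dot\phi^2\psi^2+\phi^2\bigl(\dot\psi^2-f'(u_0)\psi^2\bigr)\Bigr\}dz\,dy\\
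&\le\int_0^\infty\bigl\{I\,y^2\dot\phi^2-J(y)\phi^2\bigr\}dy
=\int_0^\infty\Bigl(\frac I2-J(y)\Bigr)\phi^2\,dy .
\end{align*}
By \eqref{J}, the last integral is negative for all large $k$.

Mollifications of $\xi_k$ converge to it in $H^1$, so $u$ is unstable outside
every compact set. We can then choose, one after another, infinitely many test
functions with disjoint supports on which $Q_u$ is negative. The form $Q_u$ is
negative definite on their span, so the Morse index is infinite.
\end{proof}

\section{Instability in dimension $2m=6$}

In $\R^6$ the test functions above no longer work; see \cite[section~6]{CT1}.
Following \cite{CT2}, we replace $u_0(z)$ by a solution $\ub(s,t)$ that
dominates $u$. We then test with the angular derivative $t\ub_s-s\ub_t$, where
\cite{CT2} uses $\ub_z$. Abatangelo and Terracini \cite{AT} used this
derivative, and the identity behind \eqref{rot} below, to prove that finite
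energy biradial solutions of low index are radial. Multiplying a derivative of
the solution by a power of $|x|$ is the method of Cabr\'e and Capella \cite{CC}.
In this section we also use the standard fact that bounded solutions of
\eqref{eq} have bounded gradient.

\begin{proof}[Proof of Theorem~\ref{six}]
\emph{Step 1: a symmetric majorant.} By Proposition~\ref{prop}, $|u|\le M$.
Choose $\lambda>0$ so that $g(\tau)=f(\tau)+\lambda\tau$ increases in $[-M,M]$,
and define
\[
v_0=M\operatorname{sgn}(s-t),\qquad v_{j+1}=(\lambda-\Delta)^{-1}g(v_j).
\]
The inverse is convolution with a positive radial kernel of mass $1/\lambda$.
So $|v_j|\le M$, and $v_j$ is a function of $(s,t)$, odd under their exchange.
For $j\ge1$ it is $C^1$ in $\R^6$, $C^2$ in $\mathcal O$, and zero on
$\mathcal C$.

The operator $\lambda-\Delta$ obeys the maximum principle for bounded functions
in $\mathcal O$, as one sees by adding $\delta(|x|^2+12/\lambda)$. Since $g$ is
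odd and increasing, and $(\lambda-\Delta)u=g(u)$, induction gives
$|u|\le v_{j+1}\le v_j$ in $\mathcal O$. The same holds for $-v_j$ in $\{s<t\}$.
Hence $v_j$ converges pointwise to a function
$\ub=(\lambda-\Delta)^{-1}g(\ub)$. This is a solution of \eqref{eq} with the
symmetries of $v_j$, with $\ub\ge0$ in $\mathcal O$, and with
$|u|\le|\ub|\le M$. By \eqref{comp} and the last paragraph of section~3, it
suffices to show that $\ub$ is unstable outside every ball.

In $\mathcal O$ we have
$\operatorname{div}((\ub-M)\nabla\ub)=|\nabla\ub|^2+(M-\ub)f(\ub)\ge|\nabla\ub|^2$.
The divergence theorem in $\mathcal O\cap B_R$ and oddness then give
\begin{equation}\label{growth}
\int_{B_R}|\nabla\ub|^2\,dx\le CR^5\qquad\text{for all }R>0.
\end{equation}

\emph{Step 2: rotations.} Write $r=|x|$. For $i\le3<j$, let
\[
w_{ij}=x_j\partial_i\ub-x_i\partial_j\ub=e_{ij}\,(t\ub_s-s\ub_t),
\qquad e_{ij}=\frac{x_ix_j}{st}.
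\]
By rotation invariance, $w_{ij}$ is a $C^1$ weak solution of the linearized
equation. Testing that equation with $w_{ij}\eta^2$ gives
$Q_{\ub}(w_{ij}\eta)=\int w_{ij}^2|\nabla\eta|^2$ for every compactly supported
Lipschitz $\eta$. Where $st>0$,
\[
\sum e_{ij}^2=1,\qquad
\sum|\nabla e_{ij}|^2=\frac2{s^2}+\frac2{t^2}\ge\frac8{r^2}.
\]
So the locally Lipschitz function $w=(\sum w_{ij}^2)^{1/2}=|t\ub_s-s\ub_t|$
satisfies $\sum|\nabla(w_{ij}\eta)|^2\ge|\nabla(w\eta)|^2+8w^2\eta^2/r^2$ almost
everywhere. Summing over $i$ and $j$, we find
\begin{equation}\label{rot}
Q_{\ub}(w\eta)\le\int_{\R^6}w^2\Bigl\{|\nabla\eta|^2-\frac{8\eta^2}{r^2}\Bigr\}dx .
\end{equation}
Note that $w/r$ is the length of the part of $\nabla\ub$ tangent to
$\partial B_r$.

\emph{Step 3: conclusion.} Suppose that $Q_{\ub}\ge0$ on smooth, and hence on
Lipschitz, functions with compact support outside $\overline B_\rho$. Fix a
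smooth $\zeta\ge0$ equal to $0$ in $B_{2\rho}$ and to $1$ outside $B_{3\rho}$.
For $R>3\rho$ put
\[
\eta=\zeta\,\bigl(\min\{r,R^2/r\}\bigr)^{8/3},\qquad
A_R=\int_{\R^6}\frac{w^2\eta^2}{r^2}\,dx .
\]
Since $16/3>5$, summing \eqref{growth} over dyadic annuli shows that
$A_R<\infty$. Use $(\eta-\varepsilon)_+$ in \eqref{rot} and let
$\varepsilon\downarrow0$. This gives
\[
8A_R\le\int_{\R^6}w^2|\nabla\eta|^2\,dx\le C+\frac{64}9A_R,
\]
where $C$ is the integral over $B_{3\rho}$ and does not depend on $R$. Thus
$A_R$ stays bounded as $R\to\infty$, and in particular $w\in L^2(\R^6)$.

By oddness, $\ub$ has mean zero on each sphere $\partial B_r$. Poincar\'e's
inequality on these spheres gives $\int\ub^2\le\frac15\int w^2<\infty$. Being
Lipschitz, $\ub$ then tends to $0$ at infinity. But $f'(0)>0$, because $f$ is
concave in $(0,M)$ with $f(0)=0$ and $\int_0^Mf>0$. By dilation there is
$\xi\in C_c^\infty(\R^6)$ with $\int|\nabla\xi|^2<f'(0)\int\xi^2$, and
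$Q_{\ub}$ is negative on its distant translates. This is a contradiction.
\end{proof}

In $\R^{2m}$ the exponent $8/3$ would have to be replaced by a number $\beta$
with $2m-1<2\beta<4\sqrt{m-1}$. Such a number exists exactly when $2m$ is $4$
or $6$.

\end{document}
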